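\documentclass[english]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{leftmargin=8mm,label=\rm{(\roman*)}}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\k}{\mathrm{k}}
\newcommand{\bk}{\overline{\mathrm{k}}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
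\newcommand{\Ga}{\mathbb{G}_\mathrm{a}}
\newcommand{\bC}{\overline{C}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\title[Real forms and orbits of codimension one]{Equivariant automorphisms and real forms\\ of varieties with orbits of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a variety of complexity at most one under an arbitrary real algebraic group $G$ has finitely many $(\R,G)$-forms. For connected reductive $G$ this is a theorem of Lucchini Arteche and Terpereau. We then take $G$ connected and study normal varieties of any complexity whose general orbits have codimension one. Only finitely many of their forms satisfy an analogue of Eichler's condition. If the quotient curve has genus at least two, a single form violating this condition forces a continuum of forms. It follows that finiteness holds for all $G$-varieties with orbits of codimension at most one exactly when $G$ is solvable. Over a finite field, it holds for all normal ones and for every connected group.
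\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be an algebraic $\R$-group acting on a real variety $X$. An \emph{$(\R,G)$-form} of $X$ is a real $G$-variety that becomes equivariantly isomorphic to $X$ over $\C$. This article asks how large the orbits must be for the number of these forms to be finite.

Some condition is needed. Varieties with infinitely many real forms were found by Lesieutre \cite{Les}, and in the affine setting by Dubouloz, Freudenburg and Moser-Jauslin \cite{DFM}. Such examples exist among surfaces \cite{DO}, where the forms may even be uncountable in number \cite{Bot}. So finiteness fails for orbits of codimension two, already for the trivial group.

Define the \emph{complexity} of $X$ as the least codimension of an orbit of a connected solvable subgroup of $G_\C$. For linear $G$, this is the usual definition in terms of a Borel subgroup. Following work on almost homogeneous varieties \cite{MT}, Lucchini Arteche and Terpereau proved that a complexity-one variety has finitely many $(\R,G)$-forms when $G$ is connected and reductive \cite[Th.~6.3]{LT}. They do so by representing the equivariant automorphism group by a group scheme locally of finite type. For other groups this is impossible: all the maps $(x,y)\mapsto(x+p(y),y)$, with $p$ a polynomial, commute with the translation action of $\Ga$ on the first coordinate. Our first result removes every assumption on the group nonetheless.

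\begin{theorem}[Theorem~\ref{thm:finite}]\label{A}
Let $G$ be any algebraic $\R$-group and let $X$ be a $G$-variety. Then $X$ has finitely many $(\R,G)$-forms in each of the following cases:
\begin{enumerate}
\item $X$ has complexity at most one;
\item the general orbits have codimension at most one, and every invariant regular function on the normalization of $X$ is constant.
\end{enumerate}
\end{theorem}

The best one could hope for is finiteness whenever the general orbits have codimension at most one, regardless of the complexity. This is false, and the obstruction is arithmetic. Suppose that $G$ is connected, that $X$ is normal, and that the general orbits have codimension one. Then $K=\R(X)^G$ is the function field of a smooth projective curve $\bC$. If $\O(X)^G\neq\R$, the rational quotient is a morphism of $X$ onto an affine open subset $C\subset\bC$, and the equivariant automorphisms of its generic fiber form an algebraic $K$-group $N$.

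\begin{definition}
We call $X$ \emph{definite} if $\O(X)^G\neq\R$ and $N^\circ$ has a $K$-simple adjoint quotient that is anisotropic over the completion $K_v$ for every $v\in\bC\setminus C$.
\end{definition}

Not being definite is the analogue of Eichler's condition on quaternion algebras over number fields. It holds if $N^\circ$ is solvable, and also if $C$ has a non-real point at infinity.

\begin{theorem}[Theorems~\ref{thm:indefinite} and~\ref{thm:definite}]\label{B}
Let $G$ be a connected algebraic $\R$-group, let $X$ be a normal $G$-variety whose general orbits have codimension one, and let $g$ be the genus of $\bC$.
\begin{enumerate}
\item The $(\R,G)$-forms of $X$ lie in finitely many $G$-birational classes, and all but finitely many of them are definite.
\item If $X$ is definite and $g\geq2$, then $X$ has $2^{\aleph_0}$ forms.
\item If $X$ is definite and $g\leq1$, then some normal $G$-variety obtained by modifying finitely many fibers of $X\to C$ has $2^{\aleph_0}$ forms.
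\end{enumerate}
In particular, for $g\geq2$, the set of forms is finite if and only if no form is definite.
\end{theorem}

\begin{corollary}[Corollary~\ref{cor:solvable}]
A connected algebraic $\R$-group $G$ is solvable if and only if every $G$-variety with general orbits of codimension at most one has finitely many $(\R,G)$-forms.
\end{corollary}

\begin{remark}
The modification in Theorem~\ref{B}(iii) cannot be omitted (Example~\ref{ex}). We do not determine which individual definite varieties with $g\leq1$ have finitely many forms.
\end{remark}

Over finite fields the obstruction disappears. We also treat fields of type $(F)$ in the sense of \cite[III, \S4.2]{Ser}, such as $p$-adic fields. The corresponding result of \cite{LT} concerns almost homogeneous varieties.

\begin{theorem}[Theorems~\ref{thm:F} and~\ref{thm:Fq}]
Let $G$ be a connected algebraic $\k$-group, and let $X$ be a normal $G$-variety whose general orbits have codimension at most one.
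\begin{enumerate}
\item If $\k$ is finite, then $X$ has finitely many $(\k,G)$-forms.
\item Let $\k$ be of type $(F)$ and of characteristic zero, let $G$ be linear, and suppose that $X$ has complexity at most one or that $\O(X)^G=\k$. Then $X$ has finitely many $(\k,G)$-forms, except possibly when the rational quotient is a curve of genus one on which $\Aut^G(X_{\bk})$ acts transitively.
\end{enumerate}
\end{theorem}

Here is an outline. In \S\ref{sec:curve} we show that, up to the center of $G$ and a discrete part, the equivariant automorphisms come from automorphisms of a projective bundle over the quotient curve. If the curve is complete, these form an algebraic group. If the acting group is solvable, they are triangular. This leads to Theorem~\ref{A}. Over an affine curve, the automorphism group is an extension of a finite-dimensional group by a congruence subgroup (\S\ref{sec:affine}). The Galois cohomology of the latter is controlled by strong approximation (\S\ref{sec:real}) or, in the definite case, by a moduli stack of torsors on $\bC$ (\S\ref{sec:definite}).

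\subsection*{Notation and setting}
The field $\k$ is perfect, and has characteristic zero unless we say otherwise. Varieties are separated, geometrically integral and of finite type. Algebraic groups are smooth and of finite type; over $\bk$ we identify them with their groups of points. The kernel of an action acts trivially on every form, so we assume that $G$ acts faithfully whenever this is convenient.

We write $A=\Aut^G(X_{\bk})$, an abstract group with a Galois action. The set of isomorphism classes of $(\k,G)$-forms of $X$ injects into $\H^1(\k,A)$. By \emph{twisting} we mean the following fact \cite[I, \S5.5]{Ser}. If $A'\subset A$ is normal and Galois-stable, the fiber of $\H^1(\k,A)\to\H^1(\k,A/A')$ through a cocycle $z$ is the quotient of $\H^1(\k,{}_zA')$ by the group of invariants of ${}_z(A/A')$. When $z$ comes from a form $X'$, twisting by $z$ amounts to replacing $X$ with $X'$.

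For a closed point $c$ of a smooth curve $C$, we denote by $\O_c$ the local ring, by $\hO_c$ its completion and by $t_c$ a uniformizer. The ring of ad\`eles indexed by the closed points of $C$ is $\mathbf A_C$.

\section{Algebraic groups of birational transformations}

This section sets up a substitute for representability. The first lemma, valid in any characteristic, is a variant of \cite[Lem.~2.3]{LT}.

\begin{lemma}\label{lem:constr}
Let $S$ be of finite type over a field, and let $\mathcal X,\mathcal X'$ be separated $S$-schemes of finite type with geometrically integral fibers. Let $\varphi$ be an $S$-isomorphism between open subsets of $\mathcal X$ and $\mathcal X'$ meeting every fiber. The set of $s\in S$ such that $\varphi_s$ extends to an isomorphism $\mathcal X_s\to\mathcal X'_s$ is constructible, and its formation commutes with field extension.
\end{lemma}

\begin{proof}
By noetherian induction we may take $S$ integral and shrink it. Let $\mathcal Z$ be the closure of the graph of $\varphi$. Its generic fiber is geometrically integral, so after shrinking $S$ each $\mathcal Z_s$ is the closure of the graph of $\varphi_s$ \cite[9.7.7]{EGA}. The condition on $s$ says that both projections of $\mathcal Z_s$ are isomorphisms. This is constructible \cite[9.6.1]{EGA} and insensitive to field extension.
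\end{proof}

Let $Y$ be a $\bk$-variety. When $\mathcal X=\mathcal X'=S\times Y$, we call $\varphi$ a \emph{family} in $\Bir(Y)$. Families can be composed and inverted, and two families agree on a closed subset of $S$. A subgroup of $\Bir(Y)$ is \emph{algebraic} if it is the image of an algebraic group under a homomorphism given by a family. The kernel is closed, so the homomorphism can be taken injective.

\begin{lemma}\label{lem:alg}
Let $B\subset\Bir(Y)$ be an algebraic subgroup.
\begin{enumerate}
\item Its intersection with any other algebraic subgroup is closed in $B$, and its structure of algebraic group is unique. If $Y$ is defined over $\k$ and $B$ is Galois-stable, then $B$ is defined over $\k$.
\item If $Y$ is a $G$-variety, then $B\cap\Aut^G(Y)$ is closed in $B$.
\item If $B$ preserves a subfield $\bk(Y')\subset\bk(Y)$, its image in $\Bir(Y')$ is algebraic.
\end{enumerate}
\end{lemma}

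\begin{proof}
(i) The pairs defining the same transformation form a closed subgroup of $B\times B'$. Both of its projections are injective, hence closed immersions. Uniqueness follows, and provides the descent datum.

(ii) Commuting with $G$ is a closed condition. So by Lemma~\ref{lem:constr} the intersection is a constructible subgroup, and therefore closed.

(iii) For $h\in\bk(Y')$, the function $(b,y)\mapsto h(by)$ is constant on the general fibers of $B\times Y\dashrightarrow B\times Y'$, so it comes from $B\times Y'$. This gives a family over a dense open subset of $B$, and over $B$ by translation.
\end{proof}

\begin{definition}
A subgroup $\Pi_0$ of a group $\Pi$ is \emph{large} if there is a chain $\Pi_0\subset\dots\subset\Pi_r=\Pi$ in which each term either has finite index in the next, or is normal in it with finitely generated abelian quotient. A subgroup $\Pi\subset\Bir(Y)$ is \emph{tame} if it has a large subgroup $\Pi^\circ$ that is algebraic and connected.
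\end{definition}

Largeness is transitive, and is preserved by intersection with a subgroup and by passage to a quotient. Large subgroups have countable index.

\begin{lemma}\label{lem:tame}
If $\Pi$ is tame, then $\Pi^\circ$ is characteristic in $\Pi$ and $\Pi/\Pi^\circ$ is virtually polycyclic.
\end{lemma}

\begin{proof}
For each $n\geq1$, the group $\Pi^\circ$ is generated by $n$-th powers, so it has no proper subgroup of finite index. Virtually polycyclic groups are residually finite and closed under extensions. Induction along the chain then shows that $\Pi^\circ$ is the intersection of the finite-index subgroups of $\Pi_i$, and that $\Pi_i/\Pi^\circ$ is virtually polycyclic.
\end{proof}

\section{Equivariant automorphisms and the quotient curve}\label{sec:curve}

In this section $\k=\bk$, the group $G$ is connected and acts faithfully, and $X$ is a normal $G$-variety whose general orbits have codimension one. The characteristic is arbitrary, except in Proposition~\ref{prop:bundle}.

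Put $F=\bk(X)$ and $L=F^G=\bk(\bC)$, with $\bC$ smooth and projective, and let $\rho\colon A\to\Aut(\bC)$ be the natural map. Let $\widetilde X$ be the normalized graph of $X\dashrightarrow\bC$, let $q\colon\widetilde X\to\bC$ be the projection, and let $C$ be its image. Both $G$ and $A$ act on $\widetilde X$. As $L$ is the field of invariants of a connected group, the generic fiber $\widetilde X_L$ is geometrically integral. By Rosenlicht's theorem it has an open $G_L$-orbit $O$.

\begin{lemma}\label{lem:curve}
We have $\O(X)^G=\O(C)$. If $C\neq\bC$, then $\widetilde X=X$.
\end{lemma}

\begin{proof}
By normality $\O(X)=\O(\widetilde X)$, and an element of $L$ is regular on $\widetilde X$ exactly when it has no pole on $C$. The fibers of the graph over $X$ are closed subsets of $\bC$ contained in $C$. If $C\neq\bC$ they are finite, so $\widetilde X\to X$ is finite and birational.
\end{proof}

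Let $E\subset F$ be an $L$-subspace with a finite basis $(e_i)$. For $c\in C$, an irreducible component $D$ of $q^{-1}(c)$, and $m\in\Z$, set
\[
E(D,m)=\{e\in E\mid v_D(e)\geq m\}.
\]

\begin{lemma}\label{lem:lattice}
Each $E(D,m)$ is an $\O_c$-lattice in $E$. For almost all $c$, the fiber $q^{-1}(c)$ is integral and $E(D,m)=t_c^m\sum_i\O_ce_i$.
\end{lemma}

\begin{proof}
These modules span $E$, and it suffices to show that $E(D,0)$ is finitely generated. The ring $\O_{\widetilde X,D}\otimes_{\O_c}\hO_c$ is noetherian, it is a domain because $\widetilde X_L$ is geometrically integral, and $t_c$ is not invertible in it. By Krull's intersection theorem, its submodule $E(D,0)\otimes\hO_c$ contains no line of $E\otimes_LL_c$, where $L_c=\hO_c[1/t_c]$. Over a complete discrete valuation ring such a module is finitely generated, and we conclude by faithful flatness.

The $e_i$ remain linearly independent over $\overline L$ on the geometric generic fiber. Hence they restrict to $\bk$-linearly independent functions on almost every fiber. This gives the second assertion.
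\end{proof}

\begin{lemma}\label{lem:local}
Let $H$ be a linear algebraic $L$-group acting faithfully on $\widetilde X_L$ by $G$-automorphisms. For $c\in C$, let $U_c\subset H(L)$ be the group of elements that extend to automorphisms of $\widetilde X\times_C\Spec\O_c$.
\begin{enumerate}
\item The field $F$ contains a finite-dimensional faithful $H$-module $E$. For any such $E$, the group $U_c$ lies in the stabilizer of the lattice $\Lambda_c=\bigcap_DE(D,0)$, with equality for almost all $c$.
\item The elements of $H(L)$ that are $c$-adically close enough to $1$ lie in $U_c$ and act trivially on $q^{-1}(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $H$ acts freely on $O$, a dense open subset of $O$ is an $H$-torsor over an affine variety. We find $E$ in its coordinate ring. The group $U_c$ permutes the components of $q^{-1}(c)$, so it preserves $\Lambda_c$. Equality for almost all $c$ follows from Lemma~\ref{lem:lattice} by spreading out the action of $H\subset\GL(E)$.

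(ii) Let $I\subset L[H]$ be the ideal of the identity. Let $\Spec R$ be an affine open subset of $\widetilde X\times_C\Spec\O_c$, with $R=\O_c[x_1,\dots,x_n]$. The pairs $(\nu,x)\in H\times\Spec R_L$ with $\nu x\in\Spec R_L$ form an open neighborhood of $\{1\}\times\Spec R_L$. It contains the locus $h\neq0$ for some $h\in1+I\otimes R$. On this locus, $x_j$ pulls back under the action to $x_j+a_j/h^m$, with $a_j\in I\otimes R$.

For $\nu$ close to $1$, we have $h(\nu)\in1+t_cR$ and $a_j(\nu)\in t_cR$. So $\nu$ is defined along the special fiber of $\Spec R$, and is the identity there. Apply this to $\nu^{\pm1}$ and to a finite affine cover.
\end{proof}

We use Brion's extension of Sumihiro's theorem \cite[Th.~1 and~2]{Bri}, which holds over any field. It gives a dense $G$-stable open subset of $X$ and an equivariant immersion of it into the bundle of lines of a homogeneous vector bundle $\mathcal V=G\times^{G'}V$ on an abelian variety $J=G/G'$. The group scheme $G'$ is affine, because its anti-affine part acts trivially on $\mathcal V$. Let $f\colon X\dashrightarrow J$ be the projection, and set
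\[
A^f=\{\varphi\in A\mid f\circ\varphi=f,\ \rho(\varphi)\in\Aut(\bC)^\circ\}.
\]
Let $Z$ be the reduced connected center of $G$. It is a central subgroup of $A$, and it maps onto $J$ by Rosenlicht's decomposition $G=G_\aff Z$. If $G$ is linear, then $J=0$.

\begin{lemma}\label{lem:Af}
The subgroup $ZA^f$ is large in $A$.
\end{lemma}

\begin{proof}
For $\varphi\in A$, the map $f\circ\varphi-f$ is $G$-invariant, so it equals $\delta(\varphi)\circ q$ with $\delta(\varphi)\in\Mor(\bC,J)$. We have $\delta(\varphi\psi)=\delta(\varphi)\circ\rho(\psi)+\delta(\psi)$. The group $\Mor(\bC,J)/J=\Hom(\mathrm{Jac}(\bC),J)$ is finitely generated, and $\Aut(\bC)^\circ$ acts trivially on it. Thus $\delta$ induces a homomorphism from $\rho^{-1}(\Aut(\bC)^\circ)$ to this group. Its kernel is $ZA^f$.
\end{proof}

\begin{proposition}\label{prop:bundle}
There are a vector bundle $\cE$ on $C$ and a rational map $\iota\colon X\dashrightarrow\P(\cE)$ over $C$ with the following properties.
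\begin{enumerate}
\item The map $(f,\iota)$ is birational onto a closed subvariety $Y\subset J\times\P(\cE)$.
\item A finite-index subgroup $A'\subset A^f$ acts on $\P(\cE)$, compatibly with $\iota$ and with its action on $C$.
\item If $G$ is solvable, then $A'$ preserves a complete flag of projective subbundles.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be the $F$-vector space of rational sections of $f^*\mathcal V$. It carries commuting semilinear actions of $G$ and $A^f$. The immersion gives a $G$-stable line $Fw\subset W$; write $gw=\chi_gw$ with $\chi_g\in F^\times$. Consider the $L$-vector space
\[
W_\chi=\{e\in W\mid ge=\chi_ge\text{ for all }g\in G\}.
\]
Applying $G$ to a shortest linear relation shows that $W_\chi\otimes_LF\to W$ is injective. So $W_\chi$ has finite dimension.

By the Jordan--H\"older theorem, the $G$-stable lines in $W$ fall into finitely many isomorphism classes of semilinear $G$-modules. Let $A''\subset A^f$ be the finite-index subgroup fixing the class of $Fw$. For $\varphi\in A''$ there is $h_\varphi\in F^\times$, unique up to $L^\times$, with $\varphi(\chi_g)=\chi_g\,g(h_\varphi)/h_\varphi$ for all $g$. Then $u_\varphi=h_\varphi^{-1}\varphi$ preserves $W_\chi$.

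A basis of the generic fiber of $\mathcal V$ identifies $W$ with $F^n$, on which $A^f$ acts coordinatewise. Let $E\subset F$ be the sum of the $n$ projections of $W_\chi$. It is stable under the $u_\varphi$. The ratios of its elements include the ratios of the coordinates of $w$, so they generate $F$ over $\bk(J)$. Hence the map $\iota$ defined by $E$ satisfies (i), for any vector bundle $\cE$ with generic fiber $E$.

For each $c\in C$, the lattices $E(D,m)$ form finitely many homothety classes. For almost all $c$ there is only one, that of a fixed basis (Lemma~\ref{lem:lattice}). Choosing one class at each point thus gives a finite nonempty set of vector bundles, up to twist by line bundles. The $u_\varphi$ permute the lattices $E(D,m)$, so $A''$ acts on this set. Let $\cE$ be one of these bundles and let $A'$ be its stabilizer. This proves (ii).

Suppose that $G$ is solvable. Since $G'=G_\aff\cdot(G'\cap Z)$, the Lie--Kolchin theorem gives a $G'$-stable complete flag in $V$. It induces a complete flag $(W_i)$ of $W$, stable under $G$ and $A^f$. The spaces $W_\chi\cap W_i$ are stable under the $u_\varphi$. Their successive quotients have dimension at most one over $L$, by the injectivity above applied to $W_i/W_{i-1}$. As $E$ is a quotient of $W_\chi^{\oplus n}$, it has a stable complete flag too.
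\end{proof}

\section{The case of a complete quotient curve and the case of complexity one}

Here $G$ is an arbitrary algebraic $\bk$-group and $X$ is an arbitrary $G$-variety, with normalization $X^\nu$. For any connected subgroup $B\subset G$ we have $A\subset\Aut^B(X^\nu)$. By Lemma~\ref{lem:alg}(ii), if the latter group is tame, then so is $A$.

\begin{proposition}\label{prop:complete}
Suppose that the general orbits have codimension at most one and that $\O(X^\nu)^G=\bk$. Then $A$ is tame. If $G$ is connected and linear, then $A^\circ$ is linear, unless the rational quotient is a curve of genus one on which $A^\circ$ acts transitively.
\end{proposition}

\begin{proof}
Since $\O(X^\nu)^{G^\circ}$ is integral over $\O(X^\nu)^G$, we may assume that $G$ is connected and $X$ normal. If there is an open orbit, then $A$ is algebraic, and linear when $G$ is \cite[Th.~3.3]{LT}.

Otherwise $C=\bC$ by Lemma~\ref{lem:curve}. The automorphisms of $\P(\cE)$ that respect the fibration fix an ample numerical class, so they form an algebraic group. Those that induce the identity on $\bC$ form a linear subgroup. The stabilizer of $Y$ gives an algebraic subgroup $\Pi\subset\Bir(X)$ containing $A'$. Then $(\Pi\cap A)^\circ$ has finite index in $A^f$, and $Z\cdot(\Pi\cap A)^\circ$ is large in $A$ by Lemma~\ref{lem:Af}. For linear $G$, this group is linear as soon as its image in $\Aut(\bC)$ is.
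\end{proof}

A group has \emph{finite rank} if, for some $r$, each finitely generated subgroup can be generated by $r$ elements. The virtually solvable groups of finite rank are closed under subquotients, extensions and finite-index overgroups.

\begin{proposition}\label{prop:nested}
Suppose that $\bk=\C$ and that $X$ has complexity at most one. Then either $A$ is tame, or it contains connected solvable algebraic subgroups $D_1\subset D_2\subset\cdots$ such that:
\begin{enumerate}
\item the semi-abelian varieties $D_n/R_u(D_n)$ have bounded dimension;
\item every connected algebraic subgroup of $A$ lies in some $D_n$;
\item $D_\infty=\bigcup D_n$ is normal, and $A/D_\infty$ is virtually solvable of finite rank.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B\subset G$ be a connected solvable subgroup with an orbit of codimension at most one, and put $\widehat A=\Aut^B(X^\nu)$. By Proposition~\ref{prop:complete}, we may assume that $\O(X^\nu)^B\neq\C$. Apply \S\ref{sec:curve} to $(B,X^\nu)$. The curve $C$ is affine, so the flag of Proposition~\ref{prop:bundle} splits: $\cE=\mathcal L_1\oplus\dots\oplus\mathcal L_r$. If $\Aut(C)$ is infinite, then $C$ is $\A^1$ or $\Gm$, and we trivialize the $\mathcal L_i$. In all cases $\Aut(C)^\circ$ acts on $\cE$.

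The flag-preserving automorphisms of $\P(\cE)$ that lie over $\Aut(C)^\circ$ form the group
\[
\bigl(\exp(\mathfrak r)\rtimes(\O(C)^\times)^{r-1}\bigr)\rtimes\Aut(C)^\circ,
\qquad \mathfrak r=\bigoplus_{i<j}\Hom(\mathcal L_j,\mathcal L_i).
\]
The group $\O(C)^\times/\C^\times$ is finitely generated, with trivial action of $\Aut(C)^\circ$. Hence the subgroup $\exp(\mathfrak r)\rtimes Q$ is large, where $Q=\Gm^{r-1}\times\Aut(C)^\circ$. The Lie algebra $\mathfrak r$ is nilpotent, and is a rational $Q$-module of countable dimension. It is therefore an increasing union of finite-dimensional $Q$-stable subalgebras $\mathfrak r_n$.

Let $\Pi_n$ be the stabilizer of $Y$ in the algebraic group $\exp(\mathfrak r_n)\rtimes Q$. Let $A_n$ be the intersection of $A$ with the image of $Z\times\Pi_n$ in $\Bir(X)$. Each $A_n$ is algebraic, and $\bigcup A_n$ is large in $A$ by Lemma~\ref{lem:Af} and Proposition~\ref{prop:bundle}. Put $D_n=A_n^\circ$ and $d=\dim Z+\dim Q$.

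The group $A_n$ is a subquotient of an extension of a semi-abelian variety of dimension at most $d$ by a unipotent group. This gives (i). Unipotent groups being connected, it also shows that $A_n/D_n$ is abelian and generated by $2d$ elements.

The group $A$ is a countable union of cosets of the $D_n$. As $\C$ is uncountable, a connected algebraic subgroup lies in one of these cosets, whence (ii). So $D_\infty$ is normal. Finally, $A/D_\infty$ has the large subgroup $\varinjlim A_n/D_n$, which is abelian of finite rank. This gives (iii).
\end{proof}

\section{The case of an affine quotient curve}\label{sec:affine}

We return to the setting of \S\ref{sec:curve}, in characteristic zero, and assume that $C\neq\bC$. Thus $q\colon X\to C$ is a surjective morphism. By \cite[Th.~3.3]{LT}, $N=\Aut^G(X_L)$ is an algebraic $L$-group. Let $N^f$ be the stabilizer of $f$ in $N$. If $O_{\overline L}=G/G_x$, then $N^f_{\overline L}\subset N_{G'}(G_x)/G_x$. So $N^f$ is linear. Since $N/N^f$ embeds in $J_L$, the identity component of $N^f$ is the largest connected linear subgroup $N_\aff$ of $N$.

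Let $T$ be the largest torus quotient of $N_\aff$, and let $P=\Ker(N_\aff\to T)$. It is a semidirect product of a unipotent group and a semisimple group. Let $\widetilde P$ be its simply connected cover. These groups are intrinsic, so $A_P=A\cap P(L)$ is normal in $A$. As $N$ acts freely on $O$, the group $A/A_P$ acts faithfully on the field $F^P$. Our aim is to show that it is tame.

We need strong approximation in the following form. Let $H$ be a semidirect product of a unipotent and a semisimple $L$-group. Then
\begin{equation}\label{SA}
H(L)\text{ is dense in }H(\mathbf A_C)\quad\text{if $\bk=\C$ or if $H$ is unipotent.}
\end{equation}
The unipotent case is the Chinese remainder theorem. The semisimple case is \cite[Th.~3.6]{CT18}, due to Harder for simply connected groups. \emph{In this section we assume that $\bk=\C$ or that $P$ is unipotent.}

Let $H$ be $P$ or $\widetilde P$, with a closed embedding $H\subset\SL_n$. Let $U_c\subset H(L)$ be the group of elements inducing automorphisms of $X$ over $\O_c$, and let $\widehat U_c$ be its closure in $H(L_c)$. By Lemma~\ref{lem:local} and \eqref{SA}, the group $\widehat U_c$ is open and bounded, it meets $H(L)$ in $U_c$, and it equals $H(L_c)\cap\SL_n(\hO_c)$ for almost all $c$.

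\begin{lemma}\label{lem:lift}
Fix a finite set $\Sigma\subset C$ and integers $r,s\geq0$, and put $\Omega_c=H(L_c)\cap t_c^{-r}\mathrm M_n(\hO_c)$. Let $H_d$ be the set of $p\in H(L)$ that lie in $\Omega_c$ for $c\in\Sigma$, lie in $U_c$ for $c\in C\setminus\Sigma$, and have poles of order at most $d$ on $\bC\setminus C$.
\begin{enumerate}
\item $H_d$ is a constructible subset of a finite-dimensional $\bk$-space of matrices.
\item For large $d$, each element of $\prod_{c\in\Sigma}\Omega_c$ is congruent modulo $(t_c^s)_{c\in\Sigma}$ to an element of $H_d$.
\item If $\widehat U_c\subset\SL_n(\hO_c)$, its image in $\SL_n(\O_c/t_c^s)$ is Zariski closed for large $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The poles of the elements of $H_d$ are bounded by a fixed divisor on $\bC$. The elements of $H(L)$ with this bound form a $\bk$-scheme of finite type, which parametrizes a family in $\Bir(X)$. So (i) follows from Lemma~\ref{lem:constr}, applied to $q^{-1}(C\setminus\Sigma)$.

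For a scheme of finite type over $\hO_c$, the reduction modulo $t_c^s$ of the set of $\hO_c$-points is constructible \cite{Gre}. Hence the reduction of $\prod\Omega_c$ is constructible. By \eqref{SA}, it is the increasing union of the reductions of the $H_d$, which are constructible as well. If $\bk$ is uncountable, such a union is stationary. The formation of the sequence commutes with extension of $\bk$, so it is stationary in general. This proves (ii).

For (iii), take $\Sigma=\{c\}$ and $r=0$, and take $s$ so large that $\widehat U_c$ contains the kernel of reduction. The image of $\widehat U_c$ is then that of $H_d\cap U_c$. It is a constructible subgroup by Lemma~\ref{lem:constr}.
\end{proof}

For a dense open subset $C_0\subset C$, we write $\cB=\Aut^G(q^{-1}(C_0))^f$ and $\cB_P=\cB\cap P(L)$.

\begin{lemma}\label{lem:Q}
One can choose an $A^f$-stable $C_0$, a connected linear algebraic subgroup $Q\subset\cB$, and a finite-dimensional faithful $N^f$-module $E\subset F$, such that:
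\begin{enumerate}
\item $\cB_PQ$ is large in $\cB$;
\item $Q$ preserves $E$; moreover, it fixes each $c\in C\setminus C_0$ and preserves an $\O_c$-lattice in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the maximal split subtorus of $T$ as $(T_0)_L$, with $T_0$ a $\bk$-torus. We first construct data satisfying (ii) and the following condition:
\begin{itemize}
\item[$(*)$] $Q$ maps onto $\Aut(C_0)^\circ$, and the image of $Q\cap N_\aff(L)$ in $T(L)$ contains $T_0$.
\end{itemize}

Suppose that $\rho(A^f)$ is finite. Choose a $\bk$-torus $Q$ and an embedding $Q_L\subset N_\aff$ such that $Q_L$ maps onto $(T_0)_L$. Take $C_0$ stable, and so small that $Q$ acts on $q^{-1}(C_0)$ and $\Aut(C_0)$ is finite. Any $E$ has a basis of eigenvectors for $Q$, which gives (ii).

Suppose now that $\rho(A^f)$ is infinite, so that $\bC=\P^1$. At most two points of $\P^1$ have a finite orbit. Hence the points of $C$ with infinite orbit form a curve $C_0$ isomorphic to $\A^1$ or $\Gm$. Every orbit in $C_0$ meets every dense open subset. So all fibers over $C_0$ are varieties with an open $G$-orbit, on which $f$ is defined. Let $\Phi$ be one of them, let $x_0$ be a point of its open orbit, and let $N_0$ be the stabilizer of $f|_\Phi$ in $\Aut^G(\Phi)$. This is a linear group.

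Consider the points $x$ in the open orbits of these fibers with $G_x=G_{x_0}$ and $f(x)=f(x_0)$. They form a constructible set, and each defines a birational map $gx_0\mapsto gx$ from $\Phi$ to the fiber through $x$. By Lemma~\ref{lem:constr}, those defining isomorphisms form a constructible subset. Its image in $C_0$ is infinite, so it contains a curve that is \'etale over $C_0$. Over a dense open subset of this curve, $(X,f)$ becomes the constant family with fiber $(\Phi,f|_\Phi)$. Translating by $A^f$, we see that $(X,f)$ is \'etale-locally constant over all of $C_0$. It is thus the bundle with fiber $\Phi$ associated with an $N_0$-torsor.

We claim that this torsor is induced from the Kummer cover $C_1\to C_0$ of some degree $m$ by a homomorphism $\mu_m\to N_0$, with $m=1$ if $C_0=\A^1$. Every element of $\pi_0(N_0)$ lifts to an element of finite order, so the claim holds up to a torsor under a twisted form of $N_0^\circ$ over $C_0$. Such a torsor is trivial. Indeed, reductive group schemes over $\bk[t]$ and $\bk[t^{\pm1}]$ have no nontrivial torsors \cite{Pia}, and neither has the unipotent radical, as $C_0$ is affine.

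Therefore $q^{-1}(C_0)=(\Phi\times C_1)/\mu_m$. Let $Q$ be the image of $Z_{N_0}(\mu_m)^\circ\times\Aut(C_1)^\circ$ in $\cB$. The torus $T_0$ is the identity component of the group of $\mu_m$-invariants in the largest torus quotient of $N_0^\circ$. So $(*)$ holds, by exactness of $\mu_m$-invariants on Lie algebras. Take a faithful $N_0$-module $E_0\subset\bk(\Phi)$ and put $E=(E_0\otimes\bk(C_1))^{\mu_m}$. If $c\in C\setminus C_0$ and $c_1$ is the point above it in the completion of $C_1$, then $Q$ preserves the lattice $(E_0\otimes\O_{c_1})^{\mu_m}$. This gives (ii).

It remains to deduce (i) from $(*)$. Put $\cB_1=\cB\cap N_\aff(L)$, so that $\cB_1Q$ has finite index in $\cB$. By Lemma~\ref{lem:local}, there is a curve $C'$ dominating $C_0$ and splitting $T$ over which the image of $\cB_1$ in $T(L)$ consists of tuples of units. As $\O(C')^\times/\bk^\times$ is finitely generated, so is the image $\Xi$ of $\cB_1$ in $T(L)/T_0$. The group $Q$ acts trivially on $\Xi$, since $\Aut(\Xi)$ is residually finite. By $(*)$, the kernel of $\cB_1\to\Xi$ lies between $\cB_P$ and $\cB_PQ$. Hence $\cB_PQ$ is normal in $\cB_1Q$, and the quotient is a quotient of $\Xi$.
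\end{proof}

\begin{proposition}\label{prop:affine}
The group $A/A_P$ of automorphisms of $F^P$ is tame. If $G$ is linear, then $(A/A_P)^\circ$ is linear.
\end{proposition}

\begin{proof}
Take $C_0$, $Q$ and $E$ as in Lemma~\ref{lem:Q}. Put $\Sigma=C\setminus C_0$, and embed $H=P$ in $\SL(E)=\SL_n$. We show that the subgroup
\[
Q_1=\{y\in Q\mid py\in A\text{ for some }p\in\cB_P\}
\]
is closed. Let $py\in A$ and $c\in\Sigma$. Then $py$ preserves $\Lambda_c$, while $y$ preserves another fixed lattice. So $p\in\Omega_c$, for an integer $r$ independent of $p$ and $y$.

The inverses of the elements of $\Omega_c$ have bounded poles. We can therefore choose $s$ such that $p'p^{-1}\in\widehat U_c$ whenever $p,p'\in\Omega_c$ are congruent modulo $t_c^s$. Take $d$ as in Lemma~\ref{lem:lift}(ii). Then we find $p'\in H_d$ with $p'p^{-1}\in U_c$ for all $c\in C$, and so $p'y\in A$. Thus $Q_1$ is the projection of $\{(p',y)\in H_d\times Q\mid p'y\in A\}$. It is constructible by Lemma~\ref{lem:constr}, hence closed.

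The group $Z\cdot(A\cap\cB_PQ)$ is large in $A$, by Lemmas~\ref{lem:Af} and~\ref{lem:Q}. Its image in $A/A_P$ is that of $Z\times Q_1$, which is algebraic by Lemma~\ref{lem:alg}(iii).
\end{proof}

\section{Finiteness of real forms}\label{sec:real}

We now pass to Galois cohomology. Complex conjugation is denoted by $\sigma$.

\begin{lemma}\label{lem:H1}
Let $\Pi$ be a discrete group with a continuous Galois action.
\begin{enumerate}
\item Suppose that $\Pi$ is a Galois-stable tame subgroup of $\Bir(Y_{\bk})$, for a $\k$-variety $Y$. Then $\H^1(\k,\Pi)$ is finite if $\k=\R$, or if $\k$ is of type $(F)$ and $\Pi^\circ$ is linear.
\item If $\Pi$ is virtually solvable of finite rank, then $\H^1(\R,\Pi)$ is finite.
\item If every element of $\Pi$ has a unique square root, then $\H^1(\R,\Pi)$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:tame}, $\Pi/\Pi^\circ$ has a characteristic series whose factors are finite groups or lattices. Over a field of type $(F)$, these have finite $\H^1$ for every action. Each twist of $\Pi^\circ$ is an algebraic $\k$-group by Lemma~\ref{lem:alg}(i). Its $\H^1$ is finite by \cite[Prop.~6.2]{LT} in the first case, and by the Borel--Serre theorem \cite[III, \S4.3, Th.~4]{Ser} in the second. We conclude by twisting.

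(ii) The solvable radical and its derived series reduce us to finite groups and to abelian groups. In the abelian case, $\H^1(\R,\Pi)$ is a subquotient of $\Pi$ killed by $2$.

(iii) If $z\sigma(z)=1$ and $b^2=z^{-1}$, then $\sigma(b)=b^{-1}$, and $z=b^{-1}\sigma(b)$.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $G$ be an algebraic $\R$-group and let $X$ be a $G$-variety. Suppose that $X$ has complexity at most one, or that its general orbits have codimension at most one and $\O(X^\nu)^G=\R$. Then $\H^1(\R,A)$ is finite.
\end{theorem}

\begin{proof}
If $A$ is tame, apply Lemma~\ref{lem:H1}(i). Otherwise, by Proposition~\ref{prop:complete}, we are in the second case of Proposition~\ref{prop:nested}. The subgroup $D_\infty$ is Galois-stable, and $\H^1(\R,A/D_\infty)$ is finite by Lemma~\ref{lem:H1}(ii). It remains to bound $\H^1(\R,D_\infty)$ for every twist $\tau$ of $\sigma$.

The groups $D_n'=(D_n\cap\tau D_n)^\circ$ are real algebraic groups, and they exhaust $D_\infty$. The semi-abelian variety $S_n=D_n'/R_u(D_n')$ has dimension at most some constant $d$. By Lemma~\ref{lem:H1}(iii), $\H^1(\R,D_n')$ injects into $\H^1(\R,S_n)$. The latter is killed by $2$, so it is a quotient of $\H^1(\R,S_n[2])$ and has at most $4^d$ elements. The same bound holds for $\H^1(\R,D_\infty)=\varinjlim\H^1(\R,D_n')$.
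\end{proof}

From now on $C$ is a smooth affine real curve, with completion $\bC$ and function field $K$, and $L=K\otimes_\R\C$. We use two facts about a connected linear $K$-group $H$. It satisfies weak approximation \cite{CT96}, and an $H$-torsor with a point over every real closure of $K$ is trivial \cite{Sch}.

We also use the following construction, adapted from Heinloth's proof of the uniformization theorem \cite{Hei}. Let $\cM$ be a smooth affine group scheme over $\bC$ with semisimple generic fiber $M$, and let $\mathfrak m=\Lie M$. The stack $\Bun_\cM$ of $\cM$-torsors is algebraic and smooth \cite[Prop.~1]{Hei}. At the trivial torsor, its tangent space is $\H^1(\bC,\Lie\cM)$ and its dimension is $-\chi(\Lie\cM)$. Let $v\in\bC$, and let $e_1,\dots,e_n\in\mathfrak m\otimes K_v$ be nilpotent. Gluing the trivial torsors on $\bC\setminus\{v\}$ and on $\Spec\hO_v$ along $\prod_i\exp(a_ie_i)$ defines a morphism
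\begin{equation}\label{alpha}
\alpha\colon\A^n_\R\longrightarrow\Bun_\cM.
\end{equation}
Its differential at $0$ is induced by the surjection $\mathfrak m\otimes K_v\to\H^1(\bC,\Lie\cM)$. The nilpotent elements span an ideal of $\mathfrak m\otimes K_v$, since $M(K_v)$ is Zariski dense in $M$. So \emph{if all simple factors of $M_{K_v}$ are isotropic, the $e_i$ can be chosen so that $\alpha$ is smooth at $0$}.

\begin{lemma}\label{lem:realSA}
Let $H$ be a semidirect product of a unipotent $K$-group and a simply connected semisimple $K$-group $M$. If each $K$-simple factor of $M$ is isotropic at some point of $\bC\setminus C$, then $H(K)$ is dense in $H(\mathbf A_C)$.
\end{lemma}

\begin{proof}
We may assume that $H=M$ is $K$-simple. Writing it as a Weil restriction and changing the curve, we may assume that it is absolutely simple; if the new function field contains $\C$, we are done by \eqref{SA}. Let $M$ be isotropic at $v_0\notin C$. For a smooth affine model $\cM$ of $M$ over $\bC$, put $\mathcal U=\prod_{v\in C}\cM(\hO_v)$. By dilatation \cite[\S3.2]{BLR}, these subgroups form a basis of neighborhoods of $1$ in $M(\mathbf A_C)$.

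Let $w\in C$, and let $e\in\mathfrak m\otimes K_w$ be nilpotent. Let $\beta\colon\A^1\to\Bun_\cM$ be the morphism \eqref{alpha} attached to $(w,e)$, and let $\alpha$ be one attached to $v_0$ that is smooth at $0$. The projection $\A^n\times_{\Bun_\cM}\A^1\to\A^1$ is smooth at a real point above $0$, so its image on real points contains a neighborhood of $0$. Thus $\beta(s)$ is trivial over $C$ for small real $s$. This means that $\exp(se)\in M(K)\mathcal U$.

This holds for arbitrarily small $\mathcal U$, and hence for every conjugate $\exp(s_0e)\,\mathcal U\exp(-s_0e)$. So the double coset $M(K)\exp(se)\,\mathcal U$ is locally constant in $s\in\R$, and therefore constant. It follows that the closure of $M(K)$ contains the subgroup $M(K_w)^+$ generated by the unipotent elements, for every $w\in C$.

If $\cM$ is semisimple at $w$, then $M(K_w)=M(K_w)^+\cM(\hO_w)$. This is \cite[Lem.~4.5]{Gil} in the isotropic case; in the anisotropic case $M(K_w)=\cM(\hO_w)$ by the Cartan decomposition. Given an ad\`ele, weak approximation lets us make it integral at the finitely many other points of $C$, by left multiplication by an element of $M(K)$. It then lies in $\overline{M(K)}\,\mathcal U=M(K)\mathcal U$.
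\end{proof}

\begin{theorem}\label{thm:indefinite}
Let $G$ be a connected algebraic $\R$-group, and let $X$ be a normal $G$-variety whose general orbits have codimension one. The $(\R,G)$-forms of $X$ lie in finitely many $G$-birational classes, and only finitely many of them are not definite.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:finite} we may assume that $C$ is affine. The groups $N$, $P$ and $\widetilde P$ of \S\ref{sec:affine} are defined over $K$. Put $\Delta=\widetilde P(L)\cap\prod_c\widehat U_c$ and $\mu=\Ker(\widetilde P\to P)$.

\emph{Reduction to $\Delta$.} The image $\Delta'$ of $\Delta$ is normal in $A$. It has finite index in $A_P$, because $A_P/\Delta'$ embeds in the finite group $\H^1(C',\mu)$ for a small dense open subset $C'\subset C_\C$. By Proposition~\ref{prop:affine} and Lemma~\ref{lem:H1}, the set $\H^1(\R,A/\Delta')$ is finite. For any twist, the coboundary $\H^1(\R,\Delta')\to\H^2(\R,\mu(L))$ has finite target, and its fibers come from twists of $\Delta$. So there are finitely many forms $X'$ such that every form comes from $\H^1(\R,\Delta)$, for the Galois action defined by one of the $X'$. We may thus consider only the forms that come from $\H^1(\R,\Delta)$.

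\emph{Finitely many invariants.} A class in $\H^1(\R,\Delta)$ has a generic invariant in $\H^1(K,\widetilde P)$, and a local invariant in $\H^1(\R,\widehat U_c)$ for each $c\in C(\R)$. We claim that only finitely many systems of invariants occur.

Each set $\H^1(\R,\widehat U_c)$ is finite. Indeed, $\widehat U_c$ is bounded and $\sigma$-stable, so it lies in $\SL_n(\hO_c)$ for a suitable $K$-embedding. By Lemma~\ref{lem:lift}(iii), it is an extension of a real algebraic group by a principal congruence subgroup. The latter has unique square roots, given by $\exp(\frac12\log)$, and Lemma~\ref{lem:H1} applies.

Choose a dense open subset $C_0\subset C$ over which $\widetilde P$ has a smooth affine model $\mathcal P$ with $\widehat U_c=\mathcal P(\hO_c)$. We may assume that $\mathcal P$ is an extension of a semisimple group scheme $\cM$ by a smooth group scheme with unipotent fibers. A class in $\H^1(\R,\Delta)$ defines a $\mathcal P$-torsor on $C_0$, and so an $\cM$-torsor $\mathcal T$. Unipotent groups have trivial $\H^1$ over fields of characteristic zero. Hence the generic fiber of $\mathcal T$ determines the generic invariant. By Hensel's lemma, its fiber at $c\in C_0(\R)$ determines the local invariant.

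Let $\mathcal T,\mathcal T'$ be two such torsors, and let $c\in C_0(\R)$. The $C_0$-scheme of isomorphisms from the constant triple $(\cM_c,\mathcal T_c,\mathcal T'_c)$ to $(\cM,\mathcal T,\mathcal T')$ is smooth, with a real point over $c$. It therefore has real points over all nearby real points. So the condition $\mathcal T_c\simeq\mathcal T'_c$ is open and closed on $C_0(\R)$. Suppose that it holds at one chosen point of each of the finitely many connected components. Then it holds on all of $C_0(\R)$, hence over every real closure of $K$ by Tarski's principle, hence over $K$ by \cite{Sch}. As each $\H^1(\R,\cM_c)$ is finite, the claim follows.

Forms with the same generic invariant have isomorphic generic fibers. This proves the first assertion.

\emph{Uniqueness.} Take two classes with the same invariants, and suppose that one of them defines a form that is not definite. We show that they coincide. After twisting, this form is $X$, and the other class is that of a cocycle $z$ with trivial invariants. For a closed point $v\in C$ put $\widehat U_v=\prod_{c\mid v}\widehat U_c$; this group has trivial $\H^1$ if $v$ is not real. We can thus write
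\[
z=b^{-1}\sigma(b)=u_v^{-1}\sigma(u_v),\qquad b\in\widetilde P(L),\quad u_v\in\widehat U_v.
\]
The ad\`ele $(bu_v^{-1})_v$ is $\sigma$-invariant. By Lemma~\ref{lem:realSA}, it lies in $\gamma\prod_v\widehat U_v$ for some $\gamma\in\widetilde P(K)$. Then $\gamma^{-1}b\in\Delta$, and $z$ is its coboundary.
\end{proof}

\section{The case of definite varieties}\label{sec:definite}

We now construct many forms from torsors that become trivial over $\C$. The examples of \cite{DFM} rest on the same mechanism, with vector bundles on the sphere.

Let $X$ be definite, and let $M$ be a $K$-simple adjoint quotient of $N^\circ$ that is anisotropic at every point of $\bC\setminus C$. By the Levi decomposition of $P$, the simply connected cover $\widetilde M\to M$ factors through $N_\aff$. Let $A_0$ be the group of elements of $Z\cdot(A\cap N_\aff(L))$ that preserve every irreducible component of every fiber of $q$. It is normal and Galois-stable in $A$. If $\rho(A)$ is finite, it has countable index by Lemma~\ref{lem:Af}.

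\begin{lemma}\label{lem:moduli}
Suppose that $\rho(A)$ is finite, and that $M$ has a smooth affine model $\cM$ over $\bC$ such that:
\begin{enumerate}
\item the image of $A_0$ in $M(L)$ lies in $\cM(C_\C)$;
\item $\cM(\hO_v)=M(K_v)$ for all $v\in\bC\setminus C$;
\item $\chi(\Lie\cM)<0$.
\end{enumerate}
Then $X$ has exactly $2^{\aleph_0}$ forms.
\end{lemma}

\begin{proof}
The upper bound holds because $|A|\leq2^{\aleph_0}$. By Lemma~\ref{lem:local} and dilatation, $\widetilde M$ has a smooth affine model $\widetilde\cM$ that maps to $\cM$, and whose local sections over $C_\C$ act on $X_\C$ preserving the components of the fibers. So we have Galois-equivariant homomorphisms
\[
\widetilde\cM(C_\C)\longrightarrow A_0\longrightarrow\cM(C_\C).
\]
Let $w\in C$ be a non-real point. Then $\widetilde M$ is quasi-split over $K_w\simeq\C((t))$. So \eqref{alpha} gives a morphism $\alpha\colon\A^n\to\Bun_{\widetilde\cM}$, by gluing at $w$, that is smooth at $0$. The composite $\overline\alpha\colon\A^n\to\Bun_\cM$ is also smooth at $0$, since $\Lie\widetilde\cM\to\Lie\cM$ has torsion cokernel.

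Let $a\in\R^n$. By \eqref{SA}, the torsor $\alpha(a)$ is trivial over $C_\C$. It therefore defines a class in $\H^1(\R,\widetilde\cM(C_\C))$, and a class $\xi_a\in\H^1(\R,A_0)$. By weak approximation at $w$, this torsor is Zariski-locally trivial. So $\xi_a$ is the class of a variety, obtained by gluing open subsets of $X$.

If $\xi_a=\xi_{a'}$, then $\overline\alpha(a)$ and $\overline\alpha(a')$ are isomorphic over $C$. Both are trivial near $\bC\setminus C$, so by (ii) the isomorphism extends to $\bC$. Now $\Bun_\cM$ has positive dimension at the trivial torsor, by (iii). Hence, in a Zariski neighborhood of $0$, the preimage under $\overline\alpha$ of any isomorphism class lies in a proper closed subset of $\A^n_\C$.

A nonempty open subset of $\R^n$ is not covered by fewer than $2^{\aleph_0}$ such subsets: take a point whose coordinates are algebraically independent over the field generated by the coefficients of their equations. So the $\xi_a$ take $2^{\aleph_0}$ values. The map $\H^1(\R,A_0)\to\H^1(\R,A)$ has countable fibers, and the lemma follows.
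\end{proof}

\begin{theorem}\label{thm:definite}
Let $X$ be definite, and let $g$ be the genus of $\bC$. If $g\geq2$, then $X$ has $2^{\aleph_0}$ forms. For any $g$, there is a normal $G$-variety $X^\sharp$ with $2^{\aleph_0}$ forms that maps onto $C$ and agrees with $X$ over a dense open subset of $C$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:local} to $N_\aff$. The image of $U_c$ in $M(L)$ is bounded for every $c\in C(\C)$, and it is integral for almost all $c$. For $v\notin C$, the group $M(K_v)$ is bounded because $M_{K_v}$ is anisotropic \cite{Pra}. So there is a vector bundle $\cW$ on the real curve $\bC$, with generic fiber $\mathfrak m$, whose lattices are stable under all these groups.

Let $\cM$ be the group smoothening \cite[\S7.1, Th.~5]{BLR} of the closure of $M$ in $\GL(\cW)$. It is a smooth affine model whose groups of integral points are the stabilizers of the lattices. Since $Z$ maps trivially to $M$, it satisfies (i) and (ii) of Lemma~\ref{lem:moduli}. The Killing form is a generically bijective map from $\Lie\cM$ to its dual, so $\deg\Lie\cM\leq0$. Therefore
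\[
\chi(\Lie\cM)\leq(1-g)\dim M.
\]
If $g\geq2$, this is negative and $\Aut(\bC_\C)$ is finite, so Lemma~\ref{lem:moduli} applies.

For the second assertion, we lower the degree by doubling some fibers. The map $N_\aff\times O\to O\times O$, $(\nu,x)\mapsto(x,\nu x)$, is a closed immersion. Over a dense open subset $C_0\subset C$, it spreads out to a closed immersion $\mathcal N\times_{C_0}X_0\to X_0\times_{C_0}X_0$. Here $\mathcal N$ is an affine model of $N_\aff$, and $X_0\subset X$ is open, $G$-stable and smooth over $C_0$. Shrinking $C_0$, we may assume that over $C_0$ the fibers of $q$ are geometrically integral and meet $X_0$, that $\cW=\Lie\cM$, and that $U_c=\mathcal N(\O_c)$ is the stabilizer of $\Lambda_c$.

Let $w\in C_0$ be non-real. By weak approximation for $\widetilde M$, there is $\gamma\in N_\aff(K)$ with $\gamma\cW_w\neq\cW_w$. Let $C_w\subset C_0$ be a neighborhood of $w$ on which $w$ is the only pole of $\gamma$. Remove the closed subset $q^{-1}(w)\setminus X_0$ from $X$. Then glue in a second copy of $X_0|_{C_w}$, along the automorphism $\gamma$ of $X_0|_{C_w\setminus\{w\}}$. Because $\gamma$ has a pole at $w$, the set $\gamma(C_w\setminus\{w\})$ is closed in $\mathcal N|_{C_w}$. So the graph of the gluing map is closed, and the result is separated. It is a normal $G$-variety.

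Do this at $m\geq2$ distinct points $w_1,\dots,w_m$, with elements $\gamma_j$, and call the result $X^\sharp$. Its automorphisms preserve the finite set of points with reducible fiber, so they act on $\bC_\C$ through a finite group. Let $\cW'$ be the bundle that has the lattice $\gamma_j\cW_{w_j}$ at each $w_j$ and agrees with $\cW$ elsewhere. Suppose that an element of $N_\aff(L)$ acts on $X^\sharp_\C$ and preserves both components of the fiber over a point $c\mid w_j$. Then it preserves $\Lambda_c$ and $\gamma_j\Lambda_c$, so it lies in $U_c\cap\gamma_jU_c\gamma_j^{-1}$.

Hence the smoothening $\cM^\sharp$ of the closure of $M$ in $\GL(\cW\oplus\cW')$ satisfies (i) and (ii) of Lemma~\ref{lem:moduli} for $X^\sharp$. It agrees with $\cM$ away from the $w_j$. At $w_j$ its Lie algebra lies in $\cW_{w_j}\cap\gamma_j\cW_{w_j}$, which is a proper sublattice of $\cW_{w_j}$ because $\gamma_j$ has determinant $1$ on $\mathfrak m$. So $\deg\Lie\cM^\sharp\leq-m$, and (iii) holds for large $m$.
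\end{proof}

\begin{corollary}\label{cor:solvable}
Let $G$ be a connected algebraic $\R$-group. If $G$ is solvable, every $G$-variety with general orbits of codimension at most one has finitely many $(\R,G)$-forms. Otherwise, some smooth quasi-projective $G$-variety with general orbits of codimension one has $2^{\aleph_0}$ forms.
\end{corollary}

\begin{proof}
The first assertion is a case of Theorem~\ref{thm:finite}. For the second, we pass to a quotient and assume that $G$ is adjoint and $\R$-simple. It suffices to find a smooth quasi-projective almost homogeneous $G$-variety $\Phi$ such that $\Aut^G(\Phi)^\circ$ is compact and non-commutative. Indeed, let $C$ be the complement of a real point in a curve of genus two. Compact groups stay anisotropic over $\R((t))$, so $\Phi\times C$ is definite, and Theorem~\ref{thm:definite} applies.

If $G$ is compact, take $\Phi=G$. If $G=\mathrm{PGL}_2$, take the nontrivial $G$-torsor, whose automorphism group is $\mathrm{SO}_3$. In all other cases, let $\theta$ be a Cartan involution. The group $G^\theta$ is compact, and its Lie algebra is a non-abelian maximal subalgebra of $\Lie G$. Let $\mathcal F$ be the variety of Borel subgroups of $G$. The fixed locus $\mathcal F^\theta$ is smooth, nonempty and different from $\mathcal F$.

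The wonderful compactification of $G$ has the closed orbit $\mathcal F\times\mathcal F$. Let $\Phi$ be its blow-up along $\mathcal F\times\mathcal F^\theta$, with $G$ acting on the left. Then $\Aut^G(\Phi)$ consists of the right translations that preserve $\mathcal F^\theta$. This is a proper subgroup of $G$ containing $G^\theta$, so its identity component is $(G^\theta)^\circ$.
\end{proof}

\begin{example}\label{ex}
Let $G=\mathrm{SU}_2$ act on the first factor of $X=G\times C$, where $C$ is a smooth affine curve. This is a smooth affine fourfold of complexity two, and $N\simeq G_K$. It is definite exactly when all the points at infinity of $C$ are real.

Let $\bC$ have genus at least three, a real point, and no nontrivial complex automorphism. If $C$ is the complement of a real point, then $X$ has $2^{\aleph_0}$ forms. If $C$ is the complement of a pair of conjugate points, then every form has quotient $C$. So no form is definite, and there are finitely many.

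Finally, let $C=\A^1$. The forms of $X$ are $G$-torsors on $\A^1_\R$, and these come from $\R$ \cite{RR}. So $X$ is definite and has just two forms.
\end{example}

\section{Forms over other fields}

In this section $G$ is a connected algebraic $\k$-group, and $X$ is a normal $G$-variety whose general orbits have codimension at most one.

\begin{theorem}\label{thm:F}
Let $\k$ be of type $(F)$ and of characteristic zero, and let $G$ be linear. Suppose that $X$ has complexity at most one or that $\O(X)^G=\k$. Then $X$ has finitely many $(\k,G)$-forms, except possibly when the rational quotient is a curve of genus one on which $A$ acts transitively.
\end{theorem}

\begin{proof}
If $\O(X)^G=\k$, apply Proposition~\ref{prop:complete} and Lemma~\ref{lem:H1}(i). Otherwise $C$ is affine, and a Borel subgroup $B$ has an open orbit in $X_{\overline L}$. Then $N_{\overline L}$ is a subquotient of $B_{\overline L}$, so $P$ is unipotent. By Proposition~\ref{prop:affine} and Lemma~\ref{lem:H1}(i), the set $\H^1(\k,A/A_P)$ is finite.

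If $u\in A_P$, then $\exp(\bk\log u)\subset A_P$ by Lemma~\ref{lem:alg}(ii). So $A_P$ is nilpotent and uniquely divisible, and the factors of its upper central series are $\mathbb Q$-vector spaces. All its twists therefore have trivial $\H^1$.
\end{proof}

The exception is needed. An elliptic curve over a $p$-adic field has infinitely many torsors by Tate duality, and hence infinitely many forms for the trivial action.

\begin{lemma}\label{lem:mass}
Let $\k$ be finite, let $B$ be an algebraic $\k$-group, and let $\Pi\subset B(\bk)$ be any Galois-stable subgroup. Then $\H^1(\k,\Pi)$ is finite.
\end{lemma}

\begin{proof}
By Lang's theorem $\H^1(\k,B)$ is finite, so the orders of the groups ${}_zB(\k)$ are bounded by some $b$. The group $\Pi$ is an increasing union of finite Galois-stable subgroups $\Pi_n$. The set $\H^1(\k,\Pi_n)$ is the set of Frobenius-twisted conjugacy classes of $\Pi_n$, and each class has at least $|\Pi_n|/b$ elements. So there are at most $b$ classes, and this bound passes to the limit.
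\end{proof}

\begin{theorem}\label{thm:Fq}
If $\k$ is finite, then $X$ has finitely many $(\k,G)$-forms.
\end{theorem}

\begin{proof}
If there is an open orbit, then $A$ is algebraic \cite[Th.~3.3]{LT}, and Lemma~\ref{lem:mass} applies. Otherwise we use \S\ref{sec:curve}, and put $K=\k(X)^G$. We descend along a chain of normal subgroups. At each step, twisting replaces $X$ by one of finitely many forms.

First, $\H^1(\k,\rho(A))$ is finite by Lemma~\ref{lem:mass}, which reduces us to $\Ker\rho$. Choose $f$ over $\k$. On $\Ker\rho$, the map $\delta$ from the proof of Lemma~\ref{lem:Af} is a Galois-equivariant homomorphism. Its image is an extension of a finitely generated abelian group by a subgroup of $J(\bk)$, so it has finite $\H^1$. This reduces us to $A_1=A^f\cap\Ker\rho$.

The $G$-automorphisms of $O$ that preserve $f$ form an affine $L$-group scheme of finite type, geometrically isomorphic to $N_{G'}(G_x)/G_x$. The Zariski closure of $A_1$ in it is smooth, being the closure of a group of rational points. Its identity component $H$ is defined over $K$, for every twist of the Galois action. We are reduced to the finite-index subgroup $\Delta=A\cap H(L)$ of $A_1$. Since $\Delta$ is dense in $H$, Lemma~\ref{lem:constr} shows that the action on $\widetilde X_L$ is defined over a dense open subset of $H$. By translation it is defined over $H$.

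Apply Lemma~\ref{lem:local}, with $E$ defined over $K$. The lattices $\Lambda_c$ define a vector bundle $\cE$ on the $\k$-curve $C$, and $\Delta$ acts faithfully on $\cE_{\bk}$. If $C=\bC$, we conclude by Lemma~\ref{lem:mass}.

Suppose that $C$ is affine, so that $\Delta=\bigcap_cU_c$. Let $\mathcal H$ be the smoothening of the closure of $H$ in $\GL(\cE)$. For a sufficiently large effective divisor $D$ on $C$, the group $\Delta$ contains the kernel $\Delta_D$ of $\mathcal H(C_{\bk})\to\mathcal H(D_{\bk})$, and $\mathcal H$ has connected fibers outside $D$. Lemma~\ref{lem:mass} applies to $\Delta/\Delta_D$. By dilatation along $D$, every twist of $\Delta_D$ has the form $\mathcal H'(C_{\bk})$, where $\mathcal H'$ is a smooth affine $C$-group scheme with connected fibers. Its $\H^1$ injects into $\H^1(C,\mathcal H')$.

This last set is finite. By Lang's theorem and Hensel's lemma, every $\mathcal H'$-torsor is trivial over $\hO_v$ for all $v\in C$. So its generic class lies in the kernel of $\H^1(K,\mathcal H')\to\prod_{v\in C}\H^1(K_v,\mathcal H')$. The torsors with a given generic class correspond, after twisting, to the double cosets $\mathcal H'(K)\backslash\mathcal H'(\mathbf A_C)/\prod_v\mathcal H'(\hO_v)$. For affine groups over global function fields, this kernel and this set of double cosets are finite \cite[Th.~1.3.1 and~1.3.3]{Con}.
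\end{proof}

\end{document}
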